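\documentclass[11pt]{article}

\usepackage[sort,numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\E}{E}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\oq}{\overline{q}}
\newcommand{\oA}{\overline{A}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\wt}[1]{\widetilde{#1}}

\allowdisplaybreaks
\numberwithin{equation}{section}

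\title{A short proof of the high-dimensional central limit theorem\\ for homogeneous sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Koike bounded the Kolmogorov distance between a vector of homogeneous sums and a Gaussian vector by fourth cumulants, influences and powers of the logarithm of the dimension. We give a short proof of this bound. It applies Stein's method directly to the given variables, with no replacement step, and quotes only the inequalities of Nazarov and Bonami. We recover the bound, with its stated dependence on every parameter, unless all the sums are linear and all third moments vanish. In that case we show that the stated bound is false, and we prove it with one additional moment factor. For uniformly sub-Weibull variables, the same argument improves the exponent of the rate from $1/3$ to $1/2$.
\end{abstract}

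\section{Introduction}

Take independent random variables $\bX=(X_i)_{i=1}^N$ with mean $0$ and variance $1$, and a symmetric function $f:[N]^q\to\R$ that is zero whenever two of its arguments agree. The \textit{homogeneous sum} with kernel $f$ and the \textit{influence} of the $i$th variable are
\[
Q(f;\bX)=\sum_{i_1,\dots,i_q=1}^Nf(i_1,\dots,i_q)X_{i_1}\cdots X_{i_q},\qquad
\Inf_i(f)=\sum_{i_2,\dots,i_q=1}^Nf(i,i_2,\dots,i_q)^2.
\]
By a theorem of de Jong \cite{deJong}, a normalized homogeneous sum is nearly Gaussian when its fourth cumulant and its largest influence are small. For Gaussian $\bX$ the cumulant alone decides, as Nualart and Peccati \cite{NP} discovered. Error bounds for vectors of $d$ such sums were found by Nourdin, Peccati and Reinert \cite{NPR} and by D\"obler and Peccati \cite{DP}. Following the work of Chernozhukov, Chetverikov and Kato \cite{CCK13,CCK17} on linear statistics, Koike \cite[Theorem 2.1]{Koike} obtained a bound in which the dimension enters only through powers of $\log d$. His proof has three parts:
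\begin{enumerate}[label=(\Roman*)]
\item a central limit theorem for normal and gamma variables, based on Stein kernels and on the spectral theory and hypercontractivity of the Ornstein--Uhlenbeck and Laguerre operators;
\item an invariance principle with three matching moments, based on the randomized Lindeberg method of Deng and Zhang \cite{DZ} and on moment inequalities for sub-Weibull chaos;
\item a transfer of fourth cumulants between $\bX$ and the normal-gamma variables.
\end{enumerate}

Our purpose is to prove the theorem without these three parts. We apply Stein's method to $\bX$ itself, resampling one coordinate at a time. The third-order term cancels by exchangeability, so no moments need to be matched. What remains is a sum of polynomials in $\bX$, multiplied by random weights of total mass at most one. The usual next step is to bound such a weighted sum by a maximum, which calls for concentration inequalities. We keep the weights instead. By symmetrization, an even power of each polynomial is at most a harmless random factor times a sum of non-negative terms, each involving boundedly many variables. Since the influences are small, the weights hardly depend on these few variables, and the expectations factorize. This is done in Section \ref{sec:weighted}.

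The statement itself needs one correction. If all the sums are linear and all third moments vanish, the inequality in \cite[Theorem 2.1]{Koike} fails (Proposition \ref{prop:counter}), and we prove it with an extra moment factor. In every other case we prove it exactly as stated.

Several ingredients are taken from earlier work. Coordinate resampling was used for de Jong type theorems in \cite{DP,Zheng,FK23}. High-dimensional bounds through exchangeable pairs, with a fourth-order remainder, appear in \cite{FK21,CCKK22,IK}, and the use of Nazarov's inequality inside the Gaussian interpolation comes from \cite{CCKK22}. The logistic smoothing function is that of \cite{CCKK26}; see also \cite[Section 3.2]{HC}. The stability of such functions under small shifts has been exploited since \cite{CCK13}. Lemma \ref{lem:contraction} is a known type of estimate \cite{NPR,DK,Koike}, which we prove directly. Lemma \ref{lem:self} combines the randomization of Bourgain \cite{Bourgain} with a conditional symmetrization like that of Panchenko \cite{Panchenko}. Lemma \ref{lem:local} is close in spirit to the level-$d$ inequalities for global functions \cite{KLLM,KLM}. Our contribution is to use these last two lemmas on the weighted errors in Stein's method.

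Section \ref{sec:main} states the results and compares them with earlier ones. Section \ref{sec:smooth} constructs the weights, and Section \ref{sec:stein} reduces the problem to two weighted errors. Section \ref{sec:gamma} expands the carr\'e du champ, Section \ref{sec:weighted} estimates the two errors, and Section \ref{sec:proof} concludes.

\section*{Notation}

We write $[N]=\{1,\dots,N\}$, $\|\xi\|_p=(\E|\xi|^p)^{1/p}$, $\|\xi\|_{\psi_\alpha}=\inf\{c>0:\E e^{|\xi/c|^\alpha}\le2\}$ and, for centered $\xi$, $\kappa_4(\xi)=\E\xi^4-3(\E\xi^2)^2$. Inequalities between vectors are coordinatewise, a scalar added to a vector is added to each coordinate, and $\|x\|_\infty=\max_j|x_j|$. The Euclidean norm of a kernel or a matrix is $\|\cdot\|_{\ell_2}$.

Throughout, $d\ge2$ and $\ell:=\log d$. For $k\in[d]$, $f_k$ is a kernel as above of order $q_k\geq1$, and
\begin{gather*}
F=(F_k)_{k=1}^d=\bQ(\bX):=(Q(f_k;\bX))_{k=1}^d,\qquad \oq:=\max_kq_k,\\
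\mc M_k:=\max_i\Inf_i(f_k),\qquad \mc S_k:=\sum_i\Inf_i(f_k)^2\le\|f_k\|_{\ell_2}^2\mc M_k.
\end{gather*}
The sequence $\bX'$ is an independent copy of $\bX$. The vector $Z$ is centered Gaussian in $\R^d$ and independent of $(\bX,\bX')$. Its covariance matrix $\fC$ may be singular, but $\us:=\min_j\|Z_j\|_2>0$. For a fixed $\alpha>0$ we put
\[
A_p:=\max_i\|X_i\|_p,\qquad B:=\max_i\|X_i\|_{\psi_\alpha},
\]
and we assume $B<\infty$. The symbol $\lesssim$ hides a constant depending only on $\alpha$ and $\oq$. Note that $\ell\ge\log2$ and that $A_p\ge1$ for $p\ge2$. The inequality $u^t\le t^te^u$, with $u=|X_i/B|^\alpha$ and $t=p/\alpha$, gives
\begin{equation}\label{eq:moments}
A_p\lesssim p^{1/\alpha}B\qquad(p\ge1).
\end{equation}

\section{Main results}\label{sec:main}

We estimate $\rho:=\sup_{x\in\R^d}|P(F\le x)-P(Z\le x)|$ in terms of
\[
\delta_0:=\max_{j,k}|\E[F_jF_k]-\fC_{jk}|,\qquad\theta:=\max_kB^{q_k}\sqrt{\mc M_k}
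\]
and the following non-decreasing functions of $A\ge1$:
\begin{align*}
\mc K_k(A)&:=|\kappa_4(F_k)|+A^{4q_k}\mc S_k,\\
\tau(A)&:=\max_{j,k}\left\{1_{\{q_j=q_k\}}\mc K_k(A)^{1/2}+1_{\{q_j<q_k\}}A^{q_j}\|f_j\|_{\ell_2}\mc K_k(A)^{1/4}\right\}.
\end{align*}
Taking $j=k$ shows that $\mc K_k(A)\le\tau(A)^2$ for all $k$. Inequality \eqref{eq:main} below is the one stated in \cite[Theorem 2.1]{Koike}.

\begin{theorem}\label{thm:main}
Let $w=\frac12$ if all $\E X_i^3$ vanish and $w=1$ otherwise, and assume $0<\alpha\le w^{-1}$. Put
\[
\oA:=\max_i(|\E X_i^3|\vee\|X_i\|_4),\quad
\delta_1:=\oA^{2w\oq-1}\tau(\oA),\quad
\mu:=\max\left\{\frac{2w\oq}{3}-\frac16,\ \frac{2(\oq-1)}{3\alpha}+\frac13\right\}.
\]
There is a constant $C$, depending only on $\alpha$ and $\oq$, such that
\begin{equation}\label{eq:main}
\rho\le C(1+\us^{-1})\left\{\ell^{\frac23}\delta_0^{\frac13}+\ell^{\mu+\frac12}\delta_1^{\frac13}+\ell^{\frac{2\oq-1}{\alpha}+\frac32}\theta\right\}
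\end{equation}
whenever $(\oq,w)\ne(1,\frac12)$. If $(\oq,w)=(1,\frac12)$, then \eqref{eq:main} holds with $\oA^{1/2}\delta_1$ in place of $\delta_1$.
\end{theorem}

The exceptional case cannot be removed.

\begin{proposition}\label{prop:counter}
Let $\alpha\in(0,2]$ and $C>0$. Then \eqref{eq:main} fails for some $d$ and $N$, some symmetric i.i.d.~variables $X_i$ and some kernels of order one, with $\fC$ the identity matrix.
\end{proposition}

We deduce Theorem \ref{thm:main} from the next estimate, which involves no third moments.

\begin{theorem}\label{thm:sharp}
Put $\delta_*:=A_4^{\oq/2}\tau(A_4)$ and $\mc R:=\max_kA_{9/2}^{4q_k}\mc S_k$. For every $\alpha>0$,
\[
\rho\lesssim\us^{-1}\left\{\ell\,\delta_0^{\frac12}+\ell^{\frac{\oq}2+\frac34}\delta_*^{\frac12}+\ell^{\frac{\oq}{\alpha}+\frac{\oq}2+1}\theta+\mc R^{\frac14}\right\}.
\]
\end{theorem}

\begin{rmk}
(a) Suppose that the orders $q_k$ are equal, that $\delta_0=0$, and that $B$, $\us^{-1}$ and $\max_k\|f_k\|_{\ell_2}$ stay bounded. With $\delta:=\max_k(|\kappa_4(F_k)|+\mc M_k)^{1/2}$, Theorem \ref{thm:sharp} gives $\rho=O(\ell^a\delta^{1/2})$ for some $a=a(\alpha,\oq)$, whereas \eqref{eq:main} gives the exponent $1/3$. For linear statistics the exponent $1/2$ was reached in \cite{CCKK22}, and still better rates are now known \cite{CCKK26,HC}. We make no claim of optimality.

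(b) The asymptotic results in \cite[Corollary 2.2 and Theorem 2.2]{Koike} concern variables with uniformly bounded $\psi_\alpha$-norms. There $\oA$ is bounded, so the correction does not affect them.
\end{rmk}

\subsection{Comparison to earlier proofs}

The proof in \cite[Section 7.1]{Koike} uses the estimate $\max_kB^{4q_k}\mc S_k\lesssim\delta_1^2$. This can fail, because $\delta_1$ contains $\oA$ and not $B$, and $B/\oA$ can be arbitrarily large. Our proof does not need that estimate, so it also closes this gap outside the exceptional case. All references to \cite{Koike} are to the arXiv version; we have not compared it with the journal version.

The closest arguments we know are those of Imai and Koike \cite{IK} and Fang and Koike \cite{FK23}, both based on exchangeable pairs. The first treats vectors of symmetric $U$-statistics of i.i.d.~data by means of maximal inequalities. The second treats a single homogeneous sum of sub-Gaussian variables, and in its bound a power of $B$ multiplies the fourth cumulant. In \eqref{eq:main}, by contrast, $B$ multiplies only the maximal influence. Keeping the weights gives us this separation.

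\section{Smoothing and stable weights}\label{sec:smooth}

Set $\Lambda:=(\sqrt{2\ell}+2)/\us$. Our first quoted result is the following.

\begin{lemma}[Nazarov's inequality; see \cite{Nazarov,CCKnaz}]\label{lem:nazarov}
For all $x\in\R^d$ and $\varepsilon>0$, we have $P(Z\le x+\varepsilon)-P(Z\le x)\le\Lambda\varepsilon$.
\end{lemma}

For $\beta>0$, define
\[
\varphi(x):=\Bigl(1+\sum_{j=1}^de^{\beta x_j}\Bigr)^{-1},\qquad
\rho_\beta:=\sup_{y\in\R^d}|\E\varphi(F-y)-\E\varphi(Z-y)|.
\]
Let $E_0,\dots,E_d$ be independent standard exponential variables, independent of everything else, and put $\eta_j:=\beta^{-1}\log(E_0/E_j)$. Conditioning on $E_0$ gives
\begin{equation}\label{eq:logistic}
\varphi(x)=P(x+\eta\le0),\qquad P(|\eta_j|>u)=2/(1+e^{\beta u})\quad(u\ge0).
\end{equation}
The following smoothing inequality is of a classical kind.

\begin{lemma}\label{lem:smoothing}
We have $\rho\le2\rho_\beta+4\Lambda\beta^{-1}\log(8d)$.
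\end{lemma}

\begin{proof}
Put $H(x):=P(F\le x)-P(Z\le x)$ and $\varepsilon:=\beta^{-1}\log(8d)$. By \eqref{eq:logistic}, $\rho_\beta=\sup_y|\E H(y-\eta)|$ and $b:=P(\|\eta\|_\infty>\varepsilon)\le1/4$. When $\|\eta\|_\infty\le\varepsilon$, Lemma \ref{lem:nazarov} gives $\pm H(x\pm\varepsilon-\eta)\ge\pm H(x)-2\Lambda\varepsilon$. Hence $\rho_\beta\ge(1-b)|H(x)|-2\Lambda\varepsilon-b\rho$. Now take the supremum over $x$.
\end{proof}

\begin{definition}
A function $\omega:\R^d\to[0,1]$ is \textit{stable} if $\omega(x+h)\le e^{5\beta\|h\|_\infty}\omega(x)$ for all $x,h\in\R^d$. A \textit{weight system} is a family $(\omega_{jk})_{j,k\in[d]}$ of stable functions with $\sum_{j,k}\omega_{jk}\le1$.
\end{definition}

\begin{lemma}\label{lem:weights}
Fix $t\in(0,1)$ and $y\in\R^d$, and put $\psi(x):=\E\varphi(\sqrt t\,x+\sqrt{1-t}\,Z-y)$. There is a weight system such that
\[
|\partial_{jk}\psi(x)|\le\frac{4t\Lambda\beta}{\sqrt{1-t}}\,\omega_{jk}(x),\qquad
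|\nabla^4\psi(x)[v^*,v,v,v]|\le\frac{150t\Lambda\beta^3}{\sqrt{1-t}}\sum_k\omega_{kk}(x)v_k^4
\]
for all $x,v,v^*\in\R^d$ with $|v_k^*|\le|v_k|$ for every $k$.
\end{lemma}

\begin{proof}
Let $\pi_j(x):=e^{\beta x_j}\varphi(x)$, so that $\sum_j\pi_j=1-\varphi\le1$. Put $\varpi_{jk}:=\varphi\pi_j(\pi_k+1_{\{j=k\}})$. The chain rule gives
\[
\nabla^m\varphi[v^1,\dots,v^m]=\beta^m\varphi\sum_{\mc P}(-1)^{|\mc P|}|\mc P|!\prod_{b\in\mc P}\Bigl(\sum_j\pi_j\prod_{a\in b}v_j^a\Bigr),
\]
where $\mc P$ runs over the partitions of $[m]$. For $m=2$ this yields $|\partial_{jk}\varphi|\le2\beta^2\varpi_{jk}$. For $m=4$ we have $\sum_{\mc P}|\mc P|!=75$ and $\sum_j\pi_j|v_j|^{|b|}\le(\sum_j\pi_jv_j^4)^{|b|/4}$. Since $\varphi\pi_k\le\varpi_{kk}$, it follows that $|\nabla^4\varphi[v^*,v,v,v]|\le75\beta^4\sum_k\varpi_{kk}v_k^4$. The two bounds of the lemma therefore hold with
\[
\omega_{jk}(x):=\frac{\beta\sqrt{1-t}}{2\Lambda}\E\varpi_{jk}(\sqrt t\,x+\sqrt{1-t}\,Z-y).
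\]
A shift by $h$ multiplies $\varphi$ by at most $e^{\beta\|h\|_\infty}$ and $\pi_j$ by at most $e^{2\beta\|h\|_\infty}$, which gives the inequality required for stability. Finally, for $z\in\R^d$ and $s>0$, \eqref{eq:logistic} and Lemma \ref{lem:nazarov}, applied conditionally on $\eta$, give
\[
\E\varphi(z+\sqrt{1-t}\,Z)-\E\varphi(z+s+\sqrt{1-t}\,Z)\le\Lambda s/\sqrt{1-t}.
\]
Divide by $s$ and let $s\downarrow0$. Since $\sum_{j,k}\varpi_{jk}\le2\varphi(1-\varphi)=-2\beta^{-1}\sum_j\partial_j\varphi$, we obtain $\sum_{j,k}\omega_{jk}\le1$.
\end{proof}

\section{Exchangeable pairs and high-dimensional CLTs}\label{sec:stein}

Let $V_{ik}:=\partial F_k/\partial X_i$, which does not involve $X_i$. Replacing $X_i$ by $X_i'$ changes $F$ into $F+\Delta_i$, where $\Delta_{ik}:=(X_i'-X_i)V_{ik}$. The normalized \textit{carr\'e du champ} is
\[
\Gamma_{jk}:=\frac1{2q_j}\sum_i\E[\Delta_{ij}\Delta_{ik}\mid\bX]=\frac1{q_j}\sum_i\frac{1+X_i^2}2V_{ij}V_{ik}.
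\]
With suprema taken over all weight systems and all $u\in[0,1]$, put
\[
R_2:=\sup\sum_{j,k}\E\bigl[\omega_{jk}(F)|\Gamma_{jk}-\fC_{jk}|\bigr],\qquad
R_4:=\sup\sum_{i,k}\E\bigl[\omega_{kk}(F+u\Delta_i)\Delta_{ik}^4\bigr].
\]

\begin{proposition}\label{prop:stein}
For every $\beta>0$, we have $\rho\lesssim\Lambda(\ell/\beta+\beta R_2+\beta^3R_4)$.
\end{proposition}

\begin{proof}
Fix $y$ and let $\Psi(t):=\E\varphi(\sqrt t\,F+\sqrt{1-t}\,Z-y)$. For $t\in(0,1)$ and $\psi$ as in Lemma \ref{lem:weights}, Gaussian integration by parts gives
\begin{equation}\label{eq:interp}
2t\,\Psi'(t)=\E[F\cdot\nabla\psi(F)]-\sum_{j,k}\fC_{jk}\E\partial_{jk}\psi(F).
\end{equation}
Put $\Delta^*_i:=(\Delta_{ik}/q_k)_{k=1}^d$. By homogeneity $\sum_iX_iV_{ik}=q_kF_k$, so $\sum_i\E[\Delta_i^*\mid\bX]=-F$. Interchanging $X_i$ and $X_i'$ preserves the law, interchanges $F$ and $F+\Delta_i$, and changes the sign of $\Delta_i$. Hence
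\[
\E[F\cdot\nabla\psi(F)]=\frac12\sum_i\E\bigl[\Delta_i^*\cdot\{\nabla\psi(F+\Delta_i)-\nabla\psi(F)\}\bigr]=\frac12\sum_i\int_0^1g_i(u)\,du,
\]
where $g_i(u):=\E\nabla^2\psi(F+u\Delta_i)[\Delta_i^*,\Delta_i]$. The same interchange shows that $g_i(1)=g_i(0)$. By the trapezoidal rule,
\[
\int_0^1g_i(u)\,du=g_i(0)-\frac12\int_0^1u(1-u)g_i''(u)\,du.
\]
Here $\frac12\sum_ig_i(0)=\sum_{j,k}\E[\partial_{jk}\psi(F)\Gamma_{jk}]$ and $g_i''(u)=\E\nabla^4\psi(F+u\Delta_i)[\Delta_i^*,\Delta_i,\Delta_i,\Delta_i]$. Thus \eqref{eq:interp} and Lemma \ref{lem:weights} yield
\[
|\Psi'(t)|\lesssim\Lambda(1-t)^{-1/2}(\beta R_2+\beta^3R_4).
\]
Integrate over $t$ and apply Lemma \ref{lem:smoothing}.
\end{proof}

\section{An expansion of the carr\'e du champ}\label{sec:gamma}

Put $Y_i:=X_i^2-1$. For $I\subset[N]$, write $X_I:=\prod_{i\in I}X_i$ and $Y_I:=\prod_{i\in I}Y_i$. Then $F_k=\sum_Ia_k(I)X_I$, where $a_k(\{i_1,\dots,i_{q_k}\}):=q_k!f_k(i_1,\dots,i_{q_k})$ and $a_k(I):=0$ if $|I|\ne q_k$. We have
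\begin{equation}\label{eq:coef}
\sum_Ia_k(I)^2=\E F_k^2=q_k!\|f_k\|_{\ell_2}^2,\qquad\sum_{I\ni i}a_k(I)^2=q_k\,q_k!\Inf_i(f_k),
\end{equation}
and consequently
\begin{equation}\label{eq:overlap}
\sum_{I\cap J\ne\emptyset}a_j(I)^2a_k(J)^2\lesssim\sum_i\Inf_i(f_j)\Inf_i(f_k)\le\sqrt{\mc S_j\mc S_k}.
\end{equation}
For $0\le r\le q_k$, let $M_{k,r}$ be the matrix with entries $a_k(I\cup K)$, whose rows are indexed by $|I|=q_k-r$ and whose columns are indexed by $|K|=r$. Put $m_{k,r}:=\|M_{k,r}M_{k,r}^\top\|_{\ell_2}$. Note that $m_{k,0}=m_{k,q_k}=\E F_k^2$.

\begin{lemma}\label{lem:contraction}
For $0<r<q_k$, we have $m_{k,r}^2\lesssim\mc K_k(1)$.
\end{lemma}

\begin{proof}
Write $a=a_k$ and $q=q_k$, and let $G:=\sum_{I\cap J=\emptyset}a(I)a(J)X_{I\cup J}$. Each monomial of $G$ is a product of $2q$ distinct variables, while each monomial of $F_k^2-G$ involves fewer variables. So $G$ is centered and orthogonal to $F_k^2-G$, and $\Var[F_k^2]\ge\E G^2$. Next, expanding the squares gives
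\[
\sum_{r=0}^qm_{k,r}^2=\sum_{r=0}^q\ \sum_{\substack{|K_1|=|K_4|=q-r\\|K_2|=|K_3|=r}}a(K_1\cup K_2)\,a(K_3\cup K_4)\,a(K_1\cup K_3)\,a(K_2\cup K_4).
\]
Call the four unions $I,J,I',J'$, in this order. The terms with pairwise disjoint $K_1,\dots,K_4$ correspond bijectively to the quadruples with $I\cap J=I'\cap J'=\emptyset$ and $I\cup J=I'\cup J'$, so they add up to $\E G^2$. In any other non-zero term, $K_1$ meets $K_4$ or $K_2$ meets $K_3$. Then $I$ meets $J$ and $I'$ meets $J'$. Bound such a term by $\frac12\{a(I)^2a(J)^2+a(I')^2a(J')^2\}$. Each pair $(I,J)$ or $(I',J')$ occurs at most $4^q$ times, so by \eqref{eq:overlap} these terms contribute $\lesssim\mc S_k$. Therefore
\[
2(\E F_k^2)^2+\sum_{r=1}^{q-1}m_{k,r}^2\le\Var[F_k^2]+C\mc S_k=2(\E F_k^2)^2+\kappa_4(F_k)+C\mc S_k,
\]
where $C$ depends only on $\oq$.
\end{proof}

\begin{proposition}\label{prop:gamma}
For $j,k\in[d]$, we can write $\Gamma_{jk}-\E[F_jF_k]=\sum_{I,L}c(I,L)X_IY_L$, where the sum is over disjoint sets with $|I|+|L|\le2\oq-1$ and $|I|+2|L|\le q_j+q_k$, and
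\[
\sum_Ic(I,\emptyset)^2\lesssim\tau(1)^2,\qquad\sum_I\sum_{L\ne\emptyset}c(I,L)^2\lesssim\sqrt{\mc S_j\mc S_k}.
\]
\end{proposition}

\begin{proof}
Substituting $X_l^2=1+Y_l$ for $l\in I\cap J$, we find
\[
\sum_{i\in I\cap J}\frac{1+X_i^2}2X_{I\setminus\{i\}}X_{J\setminus\{i\}}=X_{I\triangle J}\sum_{L\subset I\cap J}\Bigl(|I\cap J|-\frac{|L|}2\Bigr)Y_L.
\]
Multiply by $a_j(I)a_k(J)$ and sum over $I,J$. With $I_1=I\setminus J$, $I_2=J\setminus I$ and $K=(I\cap J)\setminus L$, this gives
\begin{gather*}
q_j\Gamma_{jk}=\sum_{I_1,I_2,L}\Bigl(r+\frac{|L|}2\Bigr)b(I_1,I_2,L)X_{I_1\cup I_2}Y_L,\\
b(I_1,I_2,L):=\sum_{|K|=r}a_j(I_1\cup L\cup K)\,a_k(I_2\cup L\cup K).
\end{gather*}
The first sum is over pairwise disjoint sets with $r:=q_j-|I_1|-|L|=q_k-|I_2|-|L|\ge0$ and $r+|L|\ge1$. These conditions imply the stated restrictions on the sizes. A constant term occurs only when $r=q_j=q_k$, and in all cases the constant part of $\Gamma_{jk}$ is $\E[F_jF_k]$. Each monomial arises from at most $4^{\oq}$ triples, so it suffices to bound the sums of $b^2$ over the non-constant terms.

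For $L\ne\emptyset$, the Cauchy--Schwarz inequality in $K$ and \eqref{eq:overlap} give
\[
\sum b^2\lesssim\sum_{I\cap J\ne\emptyset}a_j(I)^2a_k(J)^2\lesssim\sqrt{\mc S_j\mc S_k}.
\]
For $L=\emptyset$ and fixed $r\ge1$, the numbers $b$ are entries of $M_{j,r}M_{k,r}^\top$, and
\[
\|M_{j,r}M_{k,r}^\top\|_{\ell_2}^2=\tr(M_{j,r}^\top M_{j,r}M_{k,r}^\top M_{k,r})\le m_{j,r}m_{k,r}.
\]
By symmetry we may take $q_j\le q_k$. Lemma \ref{lem:contraction} bounds $m_{j,r}m_{k,r}$ by a constant times $\sqrt{\mc K_j(1)\mc K_k(1)}$ if $r<q_j$, and by a constant times $\|f_j\|_{\ell_2}^2\sqrt{\mc K_k(1)}$ if $r=q_j<q_k$. Both quantities are at most $\tau(1)^2$.
\end{proof}

\section{Weighted moments of polynomials}\label{sec:weighted}

The aim of this section is the following estimate.

\begin{proposition}\label{prop:errors}
There is $c_0>0$, depending only on $\alpha$ and $\oq$, such that the condition
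\begin{equation}\label{eq:beta}
\beta\,\ell^{\frac{\oq}\alpha+\frac{\oq-1}2}\theta\le c_0
\end{equation}
implies
\[
R_2\lesssim\delta_0+\ell^{\oq-\frac12}\delta_*+d^{-\frac12}\mc R^{\frac12},\qquad
R_4\lesssim\ell^{2\oq-2}\delta_*^2+d^{-2}\mc R.
\]
\end{proposition}

\subsection{Domination by local terms}

Our second and last quoted result is the following.

\begin{lemma}[Bonami's inequality; see \cite{Bonami} and {\cite[Theorem 9.21]{ODonnell}}]\label{lem:bonami}
If $G$ is a multilinear polynomial of degree at most $m$ in independent uniform signs, then $\|G\|_p\le(p-1)^{m/2}\|G\|_2$ for all $p\ge2$.
\end{lemma}

For disjoint $I,L\subset[N]$, put
\[
U_{I,L}:=\prod_{i\in I}(X_i^2+1)\prod_{i\in L}(Y_i^2+\E Y_i^2),\qquad U_I:=U_{I,\emptyset}.
\]
By independence,
\begin{equation}\label{eq:U}
\|U_{I,L}\|_s\le2^{|I|}3^{|L|}A_{2s}^{2|I|}A_{4s}^{4|L|}\qquad(s\ge1).
\end{equation}

\begin{lemma}\label{lem:self}
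Let $G=\sum c(I,L)X_IY_L$, where the sum is over disjoint sets with $|I|+|L|\le m$. There is a random variable $\Xi\ge0$ such that
\[
G^2\le\Xi^2\sum c(I,L)^2U_{I,L}\quad\text{a.s.},\qquad\|\Xi\|_p\le(2p)^{m/2}\quad(p\ge2).
\]
\end{lemma}

\begin{proof}
With $Y_i':=(X_i')^2-1$, define
\[
W_{I,L}:=c(I,L)\prod_{i\in I}(X_i-X_i')\prod_{i\in L}(Y_i-Y_i'),\qquad
\wt G:=\sum W_{I,L},\qquad\Sigma:=\Bigl(\sum W_{I,L}^2\Bigr)^{1/2}.
\]
Then $\E[\wt G\mid\bX]=G$ and $\E[\Sigma^2\mid\bX]=\sum c(I,L)^2U_{I,L}$. Take independent uniform signs $\epsilon_i$, and interchange $X_i$ and $X_i'$ whenever $\epsilon_i=-1$. This preserves the law of $(\bX,\bX')$, leaves $\Sigma$ unchanged, and turns $\wt G$ into $\sum W_{I,L}\prod_{i\in I\cup L}\epsilon_i$. A given set is the union of at most $2^m$ of the pairs $(I,L)$, so the second moment of this polynomial in the signs is at most $2^m\Sigma^2$. Lemma \ref{lem:bonami}, applied conditionally on $(\bX,\bX')$, gives $\|\wt G/\Sigma\|_p\le(2p)^{m/2}$, where $0/0:=0$. Set $\Xi^2:=\E[(\wt G/\Sigma)^2\mid\bX]$. The two claims follow from the conditional Cauchy--Schwarz and Jensen inequalities.
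\end{proof}

\subsection{Factorization}

A stable weight is almost independent of any bounded number of the variables, in the following sense.

\begin{lemma}\label{lem:local}
Assume \eqref{eq:beta} with $c_0$ small enough. Let $\omega$ be stable, let $S\subset[N]$ have at most $2\oq$ elements, and let $0\le\gamma\le2\oq$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $U\ge0$ is a function of $(X_i,X_i')_{i\in S}$;
\item $\wt X_i=X_i$ for $i\notin S$, and $|\wt X_i|\le|X_i|+|X_i'|$ for $i\in S$;
\item $\Theta\ge0$ is a random variable with $\|\Theta\|_p\le(8p)^\gamma$ for all $p\ge2$.
\end{enumerate}
Then
\[
\E\bigl[\omega(\bQ(\wt\bX))\,\Theta\,U\bigr]\lesssim\ell^\gamma\E[\omega(F)]\E[U]+d^{-3}\|U\|_{9/8}.
\]
\end{lemma}

\begin{proof}
Let $F^0$ be the vector obtained from $F$ by setting $X_i=0$ for $i\in S$. It is independent of $U$. Both $\|\bQ(\wt\bX)-F^0\|_\infty$ and $\|F-F^0\|_\infty$ are at most
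\[
D:=\max_k\sum_{\emptyset\ne T\subset S}|G_{k,T}|\prod_{i\in T}(|X_i|+|X_i'|),\qquad
G_{k,T}:=\sum_{I\cap S=\emptyset}a_k(T\cup I)X_I.
\]
If $G_{k,T}$ is not zero, it has degree $m=q_k-|T|\le\oq-1$. By \eqref{eq:coef}, its squared coefficients have sum $\lesssim\mc M_k$. Lemma \ref{lem:self}, the Cauchy--Schwarz inequality and \eqref{eq:U} therefore give $\|G_{k,T}\|_p\lesssim p^{m/2}A_{2p}^m\sqrt{\mc M_k}$ for $p\ge2$. Take $p:=54\ell$. Bounding the maximum over $k$ by the $\ell_p$-norm, and using independence and \eqref{eq:moments}, we get
\[
\|D\|_p\lesssim d^{1/p}p^{\frac{\oq-1}2}\max_kA_{2p}^{q_k}\sqrt{\mc M_k}\lesssim\ell^{\frac{\oq}\alpha+\frac{\oq-1}2}\theta.
\]
Choose $c_0$ so small that \eqref{eq:beta} forces $\beta\|D\|_p\le1/e$. By Markov's inequality, the event
\[
\mc B:=\{\beta D>1\}\cup\{\Theta>e(8p)^\gamma\}
\]
has probability at most $2e^{-p}=2d^{-54}$. Off $\mc B$, stability gives $\omega(\bQ(\wt\bX))\le e^5\omega(F^0)$ and $\omega(F^0)\le e^5\omega(F)$. On $\mc B$ we use $\omega\le1$ and H\"older's inequality. Thus
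\[
\E\bigl[\omega(\bQ(\wt\bX))\,\Theta\,U\bigr]\le e^6(8p)^\gamma\E[\omega(F^0)]\E[U]+\|U\|_{9/8}\|\Theta\|_{18}P(\mc B)^{1/18}
\]
and $\E[\omega(F^0)]\le e^5\E[\omega(F)]+2d^{-54}$. Since $\ell^\gamma d^{-54}\lesssim d^{-3}$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:errors}}

Fix a weight system and $u\in[0,1]$. Below, $s$ is either $1$ or $9/8$. The quantity $\max_kA_{4s}^{4q_k}\mc S_k$ is at most $\delta_*^2$ for $s=1$, and equals $\mc R$ for $s=9/8$.

We start with $R_2$. Let $G_{jk}:=\Gamma_{jk}-\E[F_jF_k]$, with coefficients $c(I,L)$ as in Proposition \ref{prop:gamma}. Interpolation between $L^2$ and $L^4$ gives $A_{2s}\le A_{9/4}\le A_4^{2/9}$, so $A_{2s}^{4\oq}\le A_4^{\oq}$. Hence Proposition \ref{prop:gamma} and \eqref{eq:U} yield
\[
\sum c(I,L)^2\|U_{I,L}\|_s\lesssim A_{2s}^{4\oq}\tau(1)^2+A_{4s}^{2(q_j+q_k)}\sqrt{\mc S_j\mc S_k}\le\delta_*^2+\max_lA_{4s}^{4q_l}\mc S_l.
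\]
Apply Lemma \ref{lem:self} to $G_{jk}$ with $m=2\oq-1$. Then apply Lemma \ref{lem:local} to each term, with $S=I\cup L$, $\wt\bX=\bX$, $\Theta=\Xi^2$ and $\gamma=2\oq-1$. This gives
\[
\E[\omega_{jk}(F)G_{jk}^2]\lesssim\ell^{2\oq-1}\delta_*^2\E[\omega_{jk}(F)]+d^{-3}(\delta_*^2+\mc R).
\]
Since $\sum_{j,k}\omega_{jk}\le1$, the Cauchy--Schwarz inequality now shows that
\[
\sum_{j,k}\E\bigl[\omega_{jk}(F)|G_{jk}|\bigr]\le\Bigl(\sum_{j,k}\E[\omega_{jk}(F)G_{jk}^2]\Bigr)^{1/2}\lesssim\ell^{\oq-\frac12}\delta_*+d^{-\frac12}\mc R^{\frac12}.
\]
As $|\Gamma_{jk}-\fC_{jk}|\le\delta_0+|G_{jk}|$, the bound for $R_2$ follows.

We turn to $R_4$. Lemma \ref{lem:self}, applied to $V_{ik}$ with $m=q_k-1$, gives
\[
\Delta_{ik}^4\le\Xi^4\sum_{I,J\not\ni i}a_k(I\cup\{i\})^2a_k(J\cup\{i\})^2\,(X_i'-X_i)^4U_IU_J,
\]
where $|I|=|J|=q_k-1$. By independence, the Cauchy--Schwarz inequality and \eqref{eq:U},
\[
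\|(X_i'-X_i)^4U_IU_J\|_s\le\|X_i'-X_i\|_{4s}^4\|U_I\|_{2s}\|U_J\|_{2s}\lesssim A_{4s}^{4q_k}.
\]
Moreover, $F+u\Delta_i=\bQ(\wt\bX)$, where $\wt\bX$ is $\bX$ with $X_i$ replaced by $(1-u)X_i+uX_i'$. Apply Lemma \ref{lem:local} to each term, with $S=I\cup J\cup\{i\}$, $\Theta=\Xi^4$ and $\gamma=2\oq-2$. In view of \eqref{eq:coef}, we obtain
\[
\E[\omega_{kk}(F+u\Delta_i)\Delta_{ik}^4]\lesssim\Inf_i(f_k)^2\left\{\ell^{2\oq-2}A_4^{4q_k}\E[\omega_{kk}(F)]+d^{-3}A_{9/2}^{4q_k}\right\}.
\]
Summing over $i$ and then over $k$ gives the bound for $R_4$.\qed

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Put $R:=\delta_0+\ell^{\oq-1/2}\delta_*+d^{-1/2}\mc R^{1/2}$. This is positive, because $\mc R=0$ forces $F=0$ and hence $\delta_0\ge\us^2$. Define $\beta$ by
\[
\beta^{-1}:=\sqrt{R/\ell}+c_0^{-1}\ell^{\frac{\oq}\alpha+\frac{\oq-1}2}\theta.
\]
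Then \eqref{eq:beta} holds, so Proposition \ref{prop:errors} gives $R_2\lesssim R$ and $R_4\lesssim R^2/\ell$. Since $\beta\le\sqrt{\ell/R}$ and $\Lambda\lesssim\sqrt\ell/\us$, Proposition \ref{prop:stein} yields
\[
\rho\lesssim\Lambda\bigl(\ell/\beta+\sqrt{\ell R}\bigr)\lesssim\us^{-1}\left\{\ell\sqrt R+\ell^{\frac{\oq}\alpha+\frac{\oq}2+1}\theta\right\}.
\]
Insert the definition of $R$ and use $\ell d^{-1/4}\lesssim1$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

We first show that
\begin{equation}\label{eq:third}
\rho\lesssim(1+\us^{-1})\left\{(\ell^2\delta_0)^{\frac13}+(\ell^{\oq+\frac32}\delta_*)^{\frac13}+\ell^{\frac{\oq}\alpha+\frac{\oq}2+1}\theta\right\}.
\end{equation}
Dividing each $f_k$ and $Z_k$ by $\|Z_k\|_2$ leaves $\rho$ unchanged. It multiplies $\delta_0$ and $\delta_*$ by at most $\us^{-2}$, and $\theta$ by at most $\us^{-1}$. Since $\us^{-2/3}\le1+\us^{-1}$, we may assume that $\fC_{kk}=1$ for all $k$. We may also assume that the three terms in braces are at most $1$. The first three terms in Theorem \ref{thm:sharp} are then bounded by them, and only $\mc R^{1/4}$ remains.

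Under these assumptions, $\|f_k\|_{\ell_2}^2\le\E F_k^2\le1+\delta_0\lesssim1$ and $\theta\lesssim1$. Hence
\[
B^{2q_k}\mc S_k\le\|f_k\|_{\ell_2}^2B^{2q_k}\mc M_k\lesssim1.
\]
H\"older's inequality and \eqref{eq:moments} give $A_{9/2}\le A_4^{5/6}A_{12}^{1/6}\lesssim A_4^{5/6}B^{1/6}$. Also, $A_4^{5q_k}\mc S_k\le A_4^{\oq}\mc K_k(A_4)\le\delta_*^2$. Therefore
\[
A_{9/2}^{4q_k}\mc S_k\lesssim(A_4^{5q_k}\mc S_k)^{2/3}(B^{2q_k}\mc S_k)^{1/3}\lesssim\delta_*^{4/3}.
\]
So $\mc R^{1/4}\lesssim\delta_*^{1/3}$, which proves \eqref{eq:third}.

It remains to compare \eqref{eq:third} with \eqref{eq:main}. Since $\alpha\le2$,
\[
\frac{\oq}3\le\frac{2(\oq-1)}{3\alpha}+\frac13\le\mu,\qquad
\frac{\oq}\alpha+\frac{\oq}2+1\le\frac{2\oq-1}\alpha+\frac32.
\]
Since $1\le A_4\le\oA$, we have $\delta_*\le\oA^{\oq/2}\tau(\oA)$. If $w=1$ or $\oq\ge2$, then $\oq/2\le2w\oq-1$, so $\delta_*\le\delta_1$. If $(\oq,w)=(1,\frac12)$, then $\delta_1=\tau(\oA)$, so $\delta_*\le\oA^{1/2}\delta_1$.\qed

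\subsection{Proof of Proposition \ref{prop:counter}}

Let $\lambda:=d^{-1/2}$, with $d$ so large that $\lambda\le1/2$ and $\lambda\ell^2<1$. For $n\ge1$ and $N:=nd$, put
\[
X_i:=\sqrt{1-\lambda\ell^2}\,\zeta_i+\ell\sqrt n\,\xi_i,\qquad F_k:=\frac1{\sqrt n}\sum_{i=(k-1)n+1}^{kn}X_i.
\]
Here all the $\zeta_i$ and $\xi_i$ are independent, $\zeta_i$ is standard normal, and $\xi_i$ equals $1$ or $-1$ with probability $\lambda/(2n)$ each and $0$ otherwise. The $X_i$ are symmetric with variance $1$. With $\fC$ the identity matrix, we have $\delta_0=0$, $\us=1$, $w=\frac12$, $\mu=\frac13$ and $\mc M_k=\mc S_k=1/n$.

Since $\|\xi_i\|_{\psi_\alpha}=\{\log(1+n/\lambda)\}^{-1/\alpha}$, we have $\theta=B/\sqrt n\to0$ as $n\to\infty$ with $d$ fixed. Furthermore,
\[
\delta_1^2=\frac{|\E X_1^4-3|+\E X_1^4}n\le\frac{3\E X_1^4}n\le\frac{72}n+24\lambda\ell^4.
\]
So for large $n$ the expression in braces in \eqref{eq:main} is at most $2\ell^{3/2}d^{-1/12}$, which tends to $0$ as $d\to\infty$.

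On the other hand, the $\xi_i$ in the $k$th block sum to $1$ with probability at least $(\lambda/2)(1-\lambda/n)^{n-1}\ge\lambda/4$. Independently, the Gaussian part of $F_k$ is non-negative with probability $1/2$. Thus $P(F_k>\ell/2)\ge\lambda/8$. The $F_k$ are independent, so for every $n$,
\[
\rho\ge P\Bigl(\max_kZ_k\le\frac\ell2\Bigr)-P\Bigl(\max_kF_k\le\frac\ell2\Bigr)\ge1-de^{-\ell^2/8}-e^{-\sqrt d/8}.
\]
This tends to $1$ as $d\to\infty$. Choosing first $d$ and then $n$ large violates \eqref{eq:main}.\qed

\end{document}
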